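\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\noindent{\it Proof:} }
\newcommand{\QED}{\hfill\rule{1.5mm}{3mm}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\title{A Short Proof of the Classification of Simple $C^*$-algebras\\ of Tracial Topological Rank Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lin's theorem that two unital separable simple nuclear \CA s $A$ and $B$ of tracial topological rank zero, both satisfying the Universal Coefficient Theorem, are isomorphic exactly when
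$$
(K_0(A),K_0(A)_+,[1_A],K_1(A))\cong (K_0(B),K_0(B)_+,[1_B],K_1(B)).
$$
The proof rests on the excision of a single state. It uses no inductive limit models, no $K$-theory with coefficients, no von Neumann algebras and no $\mathcal Z$-stability.
\end{abstract}

\section{Introduction}

Lin's theorem \cite{Ln6} classifies a large class of stably finite simple nuclear \CA s that is described without reference to inductive limits. The hypothesis which replaces the inductive limit was introduced in \cite{Ln2} and \cite{Ln3}. A unital simple \CA\ $A$ has {\it tracial topological rank zero}, written $TR(A)=0$, if the following holds. Given a finite set $\mathcal F\subset A$, a number $\ep>0$ and a nonzero $s\in A_+$, one can find a projection $e$ and a finite dimensional $C^*$-subalgebra $F\neq 0$ with unit $1-e$ such that

\smallskip
(1) $\|ea-ae\|<\ep$ for $a\in\mathcal F$,

(2) $\dist((1-e)a(1-e),F)<\ep$ for $a\in \mathcal F$, and

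(3) $e$ is equivalent to a projection in $\overline{sAs}$.
\smallskip

The original proof starts from the uniqueness theorem and the partial existence theorem of \cite{Ln4}. These are statements about approximately multiplicative maps and their partially defined action on $K$-theory with coefficients (\cite{DL}). The proof then uses the structure theory of Blackadar and Kirchberg \cite{BK}, the AH models of Elliott and Gong \cite{EG}, and a delicate lemma on positive solutions of linear systems. Dadarlat \cite{D2} gave a second proof, which also passes through AH-algebras.

A method without models was found by Schafhauser \cite{Sc} and developed by Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}. It proves far more than Lin's theorem. To reach that theorem by this method one needs $\mathcal Z$-stability (Theorem 5.4 of \cite{MS}), a classification of maps into the trace-kernel quotient based on Connes' theorem, the absorption theorem of Elliott and Kucerovsky \cite{EK} for separable parts of the trace-kernel ideal, and a computation of the $KL$-groups of that ideal. One also needs a $KK$-uniqueness theorem, now available in general by work of Szab\'o \cite{Sz}.

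The present proof replaces these tools by one observation. Suppose that $\Gamma:A\to C$ is a homomorphism, $\omega$ is a state of $A$, and $f\in C$ is a projection with
$$
f\Gamma(a)f=\omega(a)f\qquad (a\in A).
$$
Then $\Gamma(A)$ acts on the Hilbert $fCf$-module generated by $\Gamma(A)f$ exactly as $\pi\otimes 1$, where $\pi$ is the GNS representation of $\omega$. This is the scalar representation of Kasparov's Voiculescu theorem. So whatever can be done in the corner $fCf$ after adding $\pi\otimes1$ can be done in $C$ after adding $\Gamma$. We take for $C$ the sequence algebra of $B$, and for $\Gamma$ the finite dimensional part of a map. Condition (3) lets us fit the remaining part under $f$. No multiplicities have to be estimated, and $KK$-classes are only ever taken of genuine homomorphisms.

Several ideas are borrowed. Absorbing the small part of a map into its finite dimensional part is Lin's strategy. Correcting a homomorphism into a sequence algebra by a Cuntz pair is Schafhauser's, and Bouwen and Gabe \cite{BG} have used a state in place of traces in the purely infinite case. Excision goes back to \cite{AAP}. It was used for related purposes in \cite{KP} and \cite{MS}, and excision by projections appears in \cite{Po} and \cite{Br}. Section 3 is a simplified form of the analysis of products by Dadarlat and Eilers \cite{DE2}. Lemmas \ref{Lex}, \ref{Lun} and \ref{Lrep} rest on known results, which are credited where they occur and are proved here. What is new, as far as I know, is the combination of Lemmas \ref{Lcut} and \ref{Lmodel}, and the direct proofs of existence and uniqueness that it gives.

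Apart from textbook material, we quote only the basic properties listed in \ref{facts}, the Universal Coefficient Theorem (UCT) as stated in \ref{UCT}, Cuntz's picture of $KK$ and Kasparov's theorem as stated in \ref{KK}, and Elliott's intertwining argument. No existence or uniqueness theorem from the classification papers above is assumed.

Section 2 contains the excision construction. Section 3 compares the $KK$-groups of a sequence algebra with those of its corners. Existence is proved in Section 4 and uniqueness in Section 5. The classification theorem (\ref{Tmain}) follows in Section 6.

\section{An Excision Construction}

Until Theorem \ref{Tmain}, $A$ and $B$ are unital separable simple infinite dimensional \CA s with $TR(A)=TR(B)=0$, and $A$ is nuclear and satisfies the UCT. Homomorphisms of \CA s preserve adjoints but need not be unital. We write $B_\infty=\ell^\infty(B)/c_0(B)$, and $\iota=\iota_B:B\to B_\infty$ for the embedding by constant sequences. Projections and unitaries in a quotient $\prod C_n/\bigoplus C_n$ of unital algebras lift to sequences of projections and unitaries.

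\begin{NN}\label{facts}
{\rm We use the following facts.

(a) $A$ and $B$ have real rank zero, stable rank one and tracial states. An element $g$ of $K_0$ is positive if $\tau(g)>0$ for every tracial state $\tau$ (\cite{Ln2} and Theorem 6.8 of \cite{Ln3}).

(b) A unital \CA\ $C$ of stable rank one has cancellation of projections, and $U(C)/U_0(C)\to K_1(C)$ is bijective (\cite{Ri}).

(c) In a unital \CA\ $C$ of real rank zero, the unitaries with finite spectrum are dense in $U_0(C)$ (\cite{Ln1}).

(d) Let $C$ be unital with cancellation and let $F$ be finite dimensional. A positive homomorphism $K_0(F)\to K_0(C)$ taking $[1_F]$ to an element $\le[1_C]$ is induced by a homomorphism $F\to C$. Two unital homomorphisms $F\to C$ which agree on $K_0$ are unitarily equivalent (Lemma 7.3.2 of \cite{RLL}).

Real rank zero and stable rank one pass to corners and matrix algebras. In a unital simple infinite dimensional algebra of real rank zero no projection is minimal, and any two nonzero projections have equivalent nonzero subprojections. So every nonzero projection dominates any prescribed number of mutually orthogonal, mutually equivalent nonzero projections.}
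\end{NN}

\begin{Lem}\label{Lcut}
There are a state $\omega$ of $A$, finite dimensional $C^*$-subalgebras $F_n\subset A$ with units $1-e_n$, and nonzero projections $q_n\in F_n$ such that, for all $a\in A$,

{\rm (1)} $\|e_na-ae_n\|\to0$ and $\dist((1-e_n)a,F_n)\to 0$,

{\rm (2)} $\|q_naq_n-\omega(a)q_n\|\to 0$, and

{\rm (3)} $[e_n]\le [q_n]$, and $\tau(e_n)\le 1/n$ for every tracial state $\tau$.
\end{Lem}

\Proof
Let $(a_n)$ run through a countable dense subset of $A_{sa}$, taking each value infinitely often. Put $r_0=1$. Given the projection $r_{n-1}$, approximate $r_{n-1}a_nr_{n-1}$ within $1/n$ by a self-adjoint element of $r_{n-1}Ar_{n-1}$ with finite spectrum. Let $r_n\le r_{n-1}$ be one of its nonzero eigenprojections. Then $\|r_na_nr_n-\lambda_nr_n\|<1/n$ for some scalar $\lambda_n$.

By weak* compactness there is a state $\omega$ with $\omega(r_n)=1$ for all $n$. It satisfies $|\omega(a_n)-\lambda_n|<1/n$. Hence $\|r_k(a_n-\omega(a_n))r_k\|<2/n$ for $k\ge n$, and so
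\begin{equation}\label{er}
\|r_n(a-\omega(a))r_n\|\to 0\qquad(a\in A).
\end{equation}

Choose a nonzero projection $s_n$ with $(n+1)[s_n]\le [r_n]$. Apply the definition of $TR(A)=0$ to the set $\{a_1,\dots,a_n,r_n\}$ and the element $s_n$, obtaining $F_n$ and $e_n$. Take the tolerance below $1/n$, and so small that there are projections $r_n'\le e_n$ and $q_n\in F_n$ with $\|r_n-r_n'-q_n\|<1/n$. Then (1) holds. Since $[r_n']\le[e_n]\le[s_n]$, we have
$$
[q_n]=[r_n]-[r_n']\ge n[s_n]\ge n[e_n].
$$
This gives $q_n\ne0$ and (3). Finally $\|q_nr_n-q_n\|<1/n$, so (2) follows from (\ref{er}).
\QED

\begin{NN}\label{gamma}
{\rm Fix these data from now on. By (1), the sequence $((1-e_n)a)_n$ defines a unital homomorphism
$$
\gamma:A\to \textstyle\prod F_n/\bigoplus F_n\subset A_\infty .
$$
Let $p\in M_l(A)$ be a projection, and lift $\gamma(p)$ to projections $p_n\in M_l(F_n)$. The projection $p-\gamma(p)$ lifts to projections $p_n'\in M_l(e_nAe_n)$, and $\|p-p_n-p_n'\|\to0$. Therefore, in $K_0(A)$,
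\begin{equation}\label{ep}
0\le [p]-[p_n]\le l[e_n]\qquad\text{for all large } n.
\end{equation}}
\end{NN}

The next lemma is well known. Its proof uses neither nuclearity nor the UCT, so it also applies to $B$.

\begin{Lem}\label{Ldiv}
For $g\in K_0(A)$, $m\ge1$ and $\ep>0$ there is $x\in K_0(A)$ with $|\tau(g-mx)|<\ep$ for all tracial states $\tau$.
\end{Lem}

\Proof
It suffices to treat $g=[p]$ with $p$ as in \ref{gamma}. Let $k_n$ be the smallest matrix size of a simple summand of $F_n$. Then $k_n\to\infty$. Indeed, if $k_n=k$ infinitely often, then $\gamma$ followed by a limit along an ultrafilter gives a unital homomorphism $A\to M_k$, which is impossible.

Round the rank of $p_n$ in each summand down to a multiple of $m$. This gives $x_n\in K_0(A)$ with $0\le\tau([p_n]-mx_n)\le m/k_n$. By (\ref{ep}), $|\tau(g-mx_n)|\le l/n+m/k_n$ for large $n$.
\QED

\begin{NN}\label{E}
{\rm Let $(\pi,H,\xi)$ be the GNS representation of $\omega$. Since $A$ is unital, simple and infinite dimensional, $\pi(a)$ is compact only for $a=0$. For a nonzero unital \CA\ $D$ put
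$$
E(D)=\pi(A)\otimes 1+\K(H)\otimes D\ \subset\ M(\K(H)\otimes D).
$$
This is a unital \CA, and the sum is direct as a sum of vector spaces. We write $\pi$ also for $\pi\otimes1:A\to E(D)$. For $\eta,\zeta\in H$ let $\eta\zeta^*$ be the corresponding rank one operator. Define $i:D\to E(D)$ by $i(d)=\xi\xi^*\otimes d$.}
\end{NN}

Here is the observation announced in the introduction.

\begin{Lem}\label{Lmodel}
Let $\Gamma:A\to C$ be a homomorphism and let $f\in C$ be a nonzero projection with $f\Gamma(a)f=\omega(a)f$ for all $a\in A$. Put $D=fCf$. Then there is a homomorphism $\Theta:E(D)\to C$ such that $\Theta\circ\pi=\Gamma$ and $\Theta\circ i$ is the inclusion of $D$ in $C$.
\end{Lem}

\Proof
We have $(\Gamma(b)f)^*\Gamma(a)f=\omega(b^*a)f$. So $\pi(a)\xi\mapsto\Gamma(a)f$ extends to a linear isometry $S:H\to Cf$ with
$$
S(\zeta)^*S(\eta)=\langle\eta,\zeta\rangle f,\qquad S(\pi(a)\eta)=\Gamma(a)S(\eta),\qquad S(\xi)=f .
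$$
The last identity holds because $\Gamma(1)$ is a projection and $f\Gamma(1)f=f$.

By the first identity, $\eta\zeta^*\otimes d\mapsto S(\eta)dS(\zeta)^*$ defines a homomorphism $\Theta_0:\K(H)\otimes D\to C$. By the second, $\Theta_0(\pi(a)x)=\Gamma(a)\Theta_0(x)$. Hence $\Theta(\pi(a)+x)=\Gamma(a)+\Theta_0(x)$ is a homomorphism. By the third, $\Theta(i(d))=d$.
\QED

\section{A Lemma on Corners}

\begin{NN}\label{UCT}
{\rm The UCT for $A$ says that the natural sequence
$$
0\to {\rm Ext}(K_*(A),K_{*+1}(D))\to KK(A,D)\to {\rm Hom}(K_*(A),K_*(D))\to 0
$$
is exact for every $\sigma$-unital $D$. If $B$ also satisfies the UCT, then every graded isomorphism $K_*(A)\to K_*(B)$ is induced by an invertible element of $KK(A,B)$. See \cite{RS}. We write $x_0$ for the map on $K_0$ induced by a $KK$-class $x$.}
\end{NN}

\begin{NN}\label{prod}
{\rm Let $f\in B_\infty$ be represented by a sequence of nonzero projections $f_n$. Put $D_n=f_nBf_n$ and $D=fB_\infty f=\prod D_n/\bigoplus D_n$. Since $B$ is simple, $K_*(D_n)=K_*(B)$. Lifting projections and unitaries gives maps
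$$
K_*(D)\to P_*:=\textstyle\prod K_*(B)/\bigoplus K_*(B).
$$
They are compatible with the inclusion $j:D\to B_\infty$, where $B_\infty$ is the case $f=1$.

{\it The map $K_1(D)\to P_1$ is bijective.} It is onto by \ref{facts}(b). Suppose that a unitary $u=(u_n)\in M_l(D)$ has $[u_n]=0$ for large $n$. By \ref{facts}(b) and (c), $\|u_n-\exp(\sqrt{-1}\,h_n)\|\to0$ for a bounded sequence of self-adjoint $h_n\in M_l(D_n)$. So $[u]=0$.

{\it The map $K_0(D)\to P_0$ is injective, with range}
$$
G_f=\{(g_n)\in P_0:\ \text{for some } k\ge1,\ -k[f_n]\le g_n\le k[f_n]\text{ for all large }n\}.
$$
Indeed, by cancellation in $B$, two projections over $D$ with the same image in $P_0$ are equivalent. (In particular, $B_\infty$ has cancellation.) The range clearly lies in $G_f$. Conversely, if $0\le g_n+k[f_n]\le 2k[f_n]$, then by cancellation $g_n+k[f_n]$ is the class of a projection in $M_{2k}(D_n)$.

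We identify $K_0(D)$ with $G_f$, and $K_0(B_\infty)$ with $G_1$.}
\end{NN}

\begin{Lem}\label{Lcorner}
The map $j_*:KK(A,D)\to KK(A,B_\infty)$ is injective. Its range contains every $x$ with $x_0(K_0(A))\subset G_f$.
\end{Lem}

\Proof
We show that $G_1=G_f\oplus V$ for a divisible group $V$.

First, $P_0/G_f$ is torsion free. For if $mg\in G_f$ with $m\ge1$ and bound $k$, then $|\tau(g_n)|\le k\tau(f_n)$ for all $\tau$ and all large $n$. Hence $(k+1)[f_n]\pm g_n\ge0$ by \ref{facts}(a).

Next, $\Delta=\bigcap_{m\ge1}mP_0$ is divisible. Indeed, $\Delta$ consists of the classes of the sequences $(k(n)!\,y_n)$ with $k(n)\to\infty$, and for such a sequence the class of $((k(n)!/m)y_n)$ again lies in $\Delta$. By the first step, $\Delta\cap G_f$ is divisible as well, and so is $\Delta\cap G_1$.

Finally, let $g\in G_1$. Simplicity gives $\inf_\tau\tau(f_n)>0$ for each $n$. So Lemma \ref{Ldiv} gives $y_n\in K_0(B)$ with $|\tau(g_n-n!\,y_n)|<\tau(f_n)$ for all $\tau$. Then $(g_n-n!\,y_n)\in G_f$, and therefore $G_1=G_f+(\Delta\cap G_1)$. A divisible subgroup is a direct summand, so $\Delta\cap G_1=(\Delta\cap G_f)\oplus V$ with $V$ divisible. It follows that $G_1=G_f\oplus V$.

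Now compare the UCT sequences of $D$ and $B_\infty$. The map $j$ is bijective on $K_1$, and ${\rm Ext}(\,\cdot\,,V)=0$, so $j$ is bijective on the Ext terms. On the Hom terms it is injective, and its range consists of the maps taking $K_0(A)$ into $G_f$. Both assertions follow by a diagram chase.
\QED

\section{An Existence Theorem}

\begin{NN}\label{KK}
{\rm Let $D$ be unital. By a {\it representation} we mean a homomorphism from $A$ to the adjointable operators on a Hilbert $D$-module isomorphic to $H\otimes D$. ``Compact'' has its Hilbert module meaning. For representations on the same module, write $\varphi\equiv\psi$ if $\varphi(a)-\psi(a)$ is compact for all $a$. Such a pair is called a {\it Cuntz pair}.

The group $KK(A,D)$ consists of the homotopy classes $[\varphi,\psi]$ of Cuntz pairs, a homotopy being a Cuntz pair over $C([0,1],D)$ (Theorem 4.1.8 of \cite{JT}). The class is unchanged if one adds the same representation to both entries, or conjugates both by the same unitary. For homomorphisms $\varphi,\psi:A\to D$ one has $[i\varphi,i\psi]=[\varphi]-[\psi]$.

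Put $\sigma=\pi\oplus0:A\to M_2(E(D))$, a representation on $(H\oplus H)\otimes D$. The unital extension of $\pi\oplus 0$ to the nuclear algebra $A\oplus\mathbb C$ sends no nonzero element to a compact operator on $H\oplus H$. So Kasparov's Voiculescu theorem (Theorem 6 of \cite{Ka}) gives the following.

\smallskip
(K) {\it For every representation $\theta$ there are unitaries $U_k$ with $\Ad U_k\circ(\theta\oplus\sigma)\equiv\sigma$ and $\Ad U_k\circ(\theta\oplus\sigma)\to\sigma$ pointwise in norm.}
\smallskip

If $\varphi\equiv\psi\equiv\sigma$, then $\varphi$ and $\psi$ take values in $M_2(E(D))$, and we have the standard identity
\begin{equation}\label{ediff}
i_*[\varphi,\psi]=[\varphi]-[\psi]\quad\text{in } KK(A,E(D)).
\end{equation}
Indeed, the two sides are given by $\varphi\oplus\psi$ and the flip operator on $X^2\oplus X^2$, with $X=\K(H)\otimes D$ and $X=E(D)$ respectively. A homotopy is obtained by taking for $X$ the paths in $E(D)$ which start in $\K(H)\otimes D$.}
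\end{NN}

The following is a form of the known $KK$-existence theorem (cf.\ \cite{DE2}, \cite{Sc} and \cite{CGSTW}).

\begin{Lem}\label{Lex}
For every $\beta\in KK(A,D)$ there is a homomorphism $\varphi:A\to M_2(E(D))$ with $[\varphi]=[\pi]+i_*\beta$.
\end{Lem}

\Proof
Write $\beta=[\theta_0,\theta_1]$, and let $\theta$ be the sum of countably many copies of $\theta_0\oplus\theta_1$. After adding $\theta\oplus\sigma$, both entries are unitarily equivalent to $\theta\oplus\sigma$. By (K) we may therefore write $\beta=[\Ad W\circ\rho,\rho]$, where $W$ is unitary and $\Ad W\circ\rho\equiv\rho\equiv\sigma$.

Put $\varphi=\Ad W\circ\sigma$. Then $\varphi\equiv\Ad W\circ\rho\equiv\sigma$ and $[\Ad W\circ\rho,\varphi]=[\rho,\sigma]$. By (\ref{ediff}), $[\Ad W\circ\rho]-[\varphi]=[\rho]-[\sigma]$. Using (\ref{ediff}) once more,
$$
i_*\beta=[\Ad W\circ\rho]-[\rho]=[\varphi]-[\sigma]=[\varphi]-[\pi].
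$$
\QED

\begin{thm}\label{Tex}
Let $\alpha\in KK(A,B)$ be such that $\alpha_0$ is positive and $\alpha_0[1_A]=[1_B]$. Then there is a unital homomorphism $\Phi:A\to B_\infty$ with $[\Phi]=\iota_*\alpha$.
\end{thm}

\Proof
By \ref{facts}(d) there are homomorphisms $h_n:F_n\to B$ with $[h_n(p)]=\alpha_0[p]$ for all projections $p$ over $F_n$. Let $h:\prod F_n/\bigoplus F_n\to B_\infty$ be the induced map, and put
$$
\Gamma=h\circ\gamma,\qquad f_n=h_n(q_n),\qquad f=(f_n),\qquad D=fB_\infty f.
$$
Since $A$ is simple, a multiple of $[q_n]$ dominates $[1_A]$. So a multiple of $[f_n]$ dominates $[1_B]$, and $f_n\ne0$. By Lemma \ref{Lcut}(2), $f\Gamma(a)f=\omega(a)f$. Let $\Theta:E(D)\to B_\infty$ be given by Lemma \ref{Lmodel}.

Consider $x=\iota_*\alpha-[\Gamma]$. For $p$ and $p_n$ as in \ref{gamma}, the element $x_0[p]\in P_0$ is represented by the sequence $\alpha_0([p]-[p_n])$. By (\ref{ep}) and Lemma \ref{Lcut}(3),
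$$
0\le \alpha_0([p]-[p_n])\le l\,\alpha_0[q_n]=l[f_n]\qquad\text{for all large }n.
$$
Thus $x_0(K_0(A))\subset G_f$. By Lemma \ref{Lcorner}, $x=j_*\beta$ for some $\beta\in KK(A,D)$.

Take $\varphi$ as in Lemma \ref{Lex} and put $\Phi'=\Theta\circ\varphi:A\to M_2(B_\infty)$. Then
$$
[\Phi']=\Theta_*([\pi]+i_*\beta)=[\Gamma]+j_*\beta=\iota_*\alpha .
$$
In particular $[\Phi'(1)]=[1]$. By cancellation there is a column $w$ over $B_\infty$ with $w^*w=1$ and $ww^*=\Phi'(1)$. Take $\Phi=w^*\Phi'(\cdot)w$.
\QED

\section{A Uniqueness Theorem}

The next lemma is the stable uniqueness theorem of Lin \cite{Ln5} and of Dadarlat and Eilers \cite{DE1}, \cite{DE2}, in its most basic form. We derive it directly from (K). The proof combines the familiar cyclic shift along a homotopy (cf.\ \cite{D1} and \cite{Ph}) with the approximation of derivations used in \cite{DE1}. The latter is done with a quasicentral approximate unit, as in \cite{GS}.

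\begin{Lem}\label{Lun}
Let $D$ be unital and let $\varphi,\psi:A\to D$ be homomorphisms with $[\varphi]=[\psi]$ in $KK(A,D)$. Then $i\varphi\oplus\sigma$ and $i\psi\oplus\sigma$ are approximately unitarily equivalent in $M_3(E(D))$.
\end{Lem}

\Proof
Fix a finite set $\mathcal F\subset A$. For representations $\rho,\rho'$ on the same module put
$$
d(\rho,\rho')=\inf_u\max_{a\in\mathcal F}\|u\rho(a)u^*-\rho'(a)\|,\qquad d_s(\rho,\rho')=d(\rho\oplus\sigma,\rho'\oplus\sigma),
$$
where $u$ runs over the unitaries with $u-1$ compact. It suffices to show that $d_s(i\varphi,i\psi)=0$.

Both $d$ and $d_s$ are pseudometrics, and they are unchanged when both arguments are conjugated by the same unitary. Adding a common summand does not increase $d$. Together with (K), this gives
\begin{equation}\label{eds}
d_s(\rho,\rho')=d_s(\rho\oplus\theta,\rho'\oplus\theta)\le d(\rho\oplus\theta,\rho'\oplus\theta)
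\end{equation}
for every representation $\theta$.

\smallskip
Step (I): {\it If $T=-T^*$ commutes with $\rho(A)$ modulo compacts, then $d(\rho,\Ad e^T\circ\rho)=0$.}

Let $R$ be the sum of $\rho(A)$ and the compacts. Let $(c_\lambda)$ be an approximate unit of positive contractions for the compacts which is quasicentral in $R$. For $y\in R$ we have $[c_\lambda Tc_\lambda,y]-c_\lambda[T,y]c_\lambda\to0$, and $[T,y]$ is compact. So the operators $[c_\lambda Tc_\lambda,\,\cdot\,]$ on the Banach space $R$ are uniformly bounded and converge pointwise to $[T,\,\cdot\,]$. Their exponentials then converge pointwise too. That is, $\Ad e^{c_\lambda Tc_\lambda}\to\Ad e^T$ pointwise on $R$. Since $e^{c_\lambda Tc_\lambda}-1$ is compact, the claim follows.

\smallskip
Step (II): {\it If $(\rho_t)_{0\le t\le1}$ is a path of representations, continuous pointwise in norm, with $\rho_t\equiv\rho_0$ for all $t$, then $d_s(\rho_0,\rho_1)=0$.}

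Given $\ep>0$, choose $m\ge2$ so that $\rho_{k/m}$ and $\rho_{(k+1)/m}$ differ by less than $\ep$ on $\mathcal F$ for each $k$. Put $\theta=\rho_{1/m}\oplus\cdots\oplus\rho_{(m-1)/m}$. Then $\rho_0\oplus\theta$ is within $\ep$ of $\theta\oplus\rho_1$ on $\mathcal F$. So $\Ad W\circ(\rho_0\oplus\theta)$ is within $\ep$ of $\rho_1\oplus\theta$ on $\mathcal F$, for a cyclic permutation matrix $W\in M_m(\mathbb C)$.

Write $W=e^T$ with $T=-T^*\in M_m(\mathbb C)$. The $m$ summands of $\rho_0\oplus\theta$ agree modulo compacts, so Step (I) applies to $T$. Hence $d(\rho_0\oplus\theta,\rho_1\oplus\theta)\le\ep$. Now use (\ref{eds}).

\smallskip
Step (III). Since $[i\varphi,i\psi]=0$, there is a Cuntz pair $(\chi,\chi')$ over $C([0,1],D)$ with $(\chi_0,\chi_0')=(i\varphi,i\psi)$ and $\chi_1=\chi_1'$. By (K) over $C([0,1],D)$, there is a unitary $U$ such that
$$
\rho:=\Ad U\circ(\chi\oplus\sigma)\equiv\sigma,\qquad\text{and hence}\qquad \rho':=\Ad U\circ(\chi'\oplus\sigma)\equiv\sigma .
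$$
Compact operators over $C([0,1],D)$ are norm continuous paths of compact operators, and $\sigma$ is constant in $t$. So Step (II) applies to both $(\rho_t)$ and $(\rho_t')$. As $\rho_1=\rho_1'$, we get $d_s(\rho_0,\rho_0')=0$. By (\ref{eds}), $d_s(i\varphi,i\psi)=0$.
\QED

\begin{thm}\label{Tun}
Two unital homomorphisms $\Phi,\Psi:A\to B_\infty$ with $[\Phi]=[\Psi]$ in $KK(A,B_\infty)$ are approximately unitarily equivalent.
\end{thm}

\Proof
Step (I): (Match the finite dimensional parts.) We find a unitary $u$, projections $e,f$ and an element $v$ in $B_\infty$, with $f$ represented by nonzero projections, such that for all $a\in A$,
\begin{equation}\label{erel}
\begin{gathered}
ef=0,\qquad v^*v=e,\qquad fv=v,\qquad f\Phi(a)f=\omega(a)f,\\
e\Phi(a)=\Phi(a)e,\qquad (1-e)u\Psi(a)u^*=(1-e)\Phi(a).
\end{gathered}
\end{equation}

Since $B_\infty$ has cancellation, \ref{facts}(d) gives unitaries $u_n\in B_\infty$ with $\Ad u_n\circ\Psi=\Phi$ on $F_n+\mathbb Ce_n$. By Lemma \ref{Lcut}(3) there are $v_n\in A$ with $v_n^*v_n=e_n$ and $q_nv_n=v_n$. By Lemma \ref{Lcut}(1) and (2), the quadruples
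$$
z_n=(u_n,\Phi(e_n),\Phi(q_n),\Phi(v_n))
$$
satisfy each relation in (\ref{erel}) with an error that tends to zero.

Represent $z_n$ by quadruples of contractions $(z_{n,m})_m$ in $B$, whose first entries are unitaries and whose second and third entries are projections. The third entries can be taken nonzero, because $\Phi(q_n)$ is full in $B_\infty$. Enumerate the relations, with $a$ in a countable dense set, and fix representing sequences for the elements $\Phi(a)$ and $\Psi(a)$ that occur. Choose $m_1<m_2<\cdots$ so that, for $m\ge m_n$, the error of $z_{n,m}$ in each of the first $n$ relations exceeds that of $z_n$ by at most $1/n$. The sequence equal to $z_{n,m}$ for $m_n\le m<m_{n+1}$ then represents the required $(u,e,f,v)$.

\smallskip
Step (II): (Match the remainders.) Replace $\Psi$ by $\Ad u\circ\Psi$. The last two relations in (\ref{erel}) and their adjoints show that $e$ commutes with $\Psi(A)$ as well as with $\Phi(A)$. Put $D=fB_\infty f$ and define homomorphisms
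$$
\Gamma=(1-e)\Phi=(1-e)\Psi:A\to B_\infty,\qquad \varphi=v\Phi(\cdot)v^*,\ \ \psi=v\Psi(\cdot)v^*:A\to D .
$$
Then $j_*[\varphi]=[\Phi]-[\Gamma]=[\Psi]-[\Gamma]=j_*[\psi]$. By Lemma \ref{Lcorner}, $[\varphi]=[\psi]$ in $KK(A,D)$. Lemma \ref{Lun} gives unitaries $U_k\in M_3(E(D))$ with $\Ad U_k\circ(i\varphi\oplus\sigma)\to i\psi\oplus\sigma$ pointwise.

Since $f\le1-e$, we have $f\Gamma(a)f=\omega(a)f$. Let $\Theta$ be given by Lemma \ref{Lmodel}. The column $w=(v,1-e,0)^{\rm t}$ satisfies $w^*w=1$ and
$$
w\Phi(a)w^*=\diag(\varphi(a),\Gamma(a),0)=\Theta\big((i\varphi\oplus\sigma)(a)\big),
$$
and likewise for $\Psi$ and $\psi$. So the elements $y_k=w^*\Theta(U_k)w\in B_\infty$ satisfy
$$
y_k\Phi(a)y_k^*\to\Psi(a)\qquad\text{and}\qquad y_k^*\Psi(a)y_k\to\Phi(a).
$$
Taking $a=1$ gives $y_ky_k^*\to1$ and $y_k^*y_k\to1$. The unitaries $y_k|y_k|^{-1}$, defined for large $k$, implement the equivalence.
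\QED

\section{The Main Theorem}

To return from $B_\infty$ to $B$ we use intertwining through reparametrization, as in Gabe's \cite{G} (cf.\ \cite{Ph}).

\begin{Lem}\label{Lrep}
For $\alpha$ as in Theorem \ref{Tex} there is a unital homomorphism $\varphi:A\to B$ with $[\iota\circ\varphi]=\iota_*\alpha$.
\end{Lem}

\Proof
Take $\Phi$ from Theorem \ref{Tex}, and represent each $\Phi(a)$ by a sequence $(\varphi_n(a))$. A map $\mu:\mathbb N\to\mathbb N$ tending to infinity induces an endomorphism $\mu^*(b_n)=(b_{\mu(n)})$ of $B_\infty$, and $\mu^*\circ\iota=\iota$. So all the homomorphisms $\mu^*\circ\Phi$ have class $\iota_*\alpha$. By Theorem \ref{Tun} they are approximately unitarily equivalent.

It follows that for each finite $\mathcal F\subset A$ and $\ep>0$ there is $N$ with the following property: for all $m,n\ge N$, some unitary $u\in B$ satisfies $\|u\varphi_m(a)u^*-\varphi_n(a)\|<\ep$ on $\mathcal F$. Otherwise there would be failing pairs $\mu(k),\nu(k)\ge k$ for every $k$. Since unitaries lift, $\mu^*\circ\Phi$ and $\nu^*\circ\Phi$ would then not be approximately unitarily equivalent.

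Let $\mathcal F_k$ be increasing finite sets with dense union. Choose $\mu(1)<\mu(2)<\cdots$ and unitaries $u_k\in B$ with
$$
\|u_k\varphi_{\mu(k+1)}(a)u_k^*-\varphi_{\mu(k)}(a)\|<2^{-k}\qquad(a\in\mathcal F_k).
$$
Put $w_k=u_1\cdots u_{k-1}$ and $w=(w_k)\in B_\infty$. The sequence $w_k\varphi_{\mu(k)}(a)w_k^*$ converges for $a\in\bigcup\mathcal F_k$. Thus $\Ad w\circ\mu^*\circ\Phi$ maps a dense subset of $A$, and hence all of $A$, into $\iota(B)$. It is therefore of the form $\iota\circ\varphi$, and its class is $\iota_*\alpha$.
\QED

\begin{thm}{\rm (Lin \cite{Ln6})}\label{Tmain}
Suppose that $A$ and $B$ are unital, separable, simple and nuclear, satisfy the UCT, and have tracial topological rank zero. They are isomorphic if and only if
$$
(K_0(A),K_0(A)_+,[1_A],K_1(A))\cong (K_0(B),K_0(B)_+,[1_B],K_1(B)).
$$
\end{thm}

\Proof
Necessity is clear, so suppose that the invariants are isomorphic. By \ref{facts}, $K_0(A)_+\setminus\{0\}$ has a minimal element exactly when $A$ is finite dimensional, and likewise for $B$. In that case both are matrix algebras, and the class of the unit determines their size. We may therefore assume that both are infinite dimensional.

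By \ref{UCT}, the isomorphism of invariants is induced by an invertible $\alpha\in KK(A,B)$. Lemma \ref{Lrep}, applied in both directions, gives unital homomorphisms $\varphi:A\to B$ and $\psi:B\to A$ with
$$
[\iota_B\circ\varphi]=\alpha\times[\iota_B]\qquad\text{and}\qquad[\iota_A\circ\psi]=\alpha^{-1}\times[\iota_A].
$$
Let $\psi_\infty:B_\infty\to A_\infty$ be induced by $\psi$, so that $\psi_\infty\circ\iota_B=\iota_A\circ\psi$. Then
$$
[\iota_A\circ\psi\circ\varphi]=(\psi_\infty)_*[\iota_B\circ\varphi]=\alpha\times[\iota_A\circ\psi]=\alpha\times\alpha^{-1}\times[\iota_A]=[\iota_A].
$$
By Theorem \ref{Tun}, $\iota_A\circ\psi\circ\varphi$ and $\iota_A$ are approximately unitarily equivalent in $A_\infty$. Lifting the unitaries shows that $\psi\circ\varphi$ is approximately inner. By symmetry, so is $\varphi\circ\psi$.

Elliott's intertwining argument (Corollary 2.3.4 of \cite{Ro}) states that two unital separable \CA s are isomorphic if there are homomorphisms in both directions whose two composites are approximately inner. Hence $A\cong B$.
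\QED

\end{document}
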